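\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\pf}{\noindent{\bf Proof}\quad}

\begin{document}
\title{Similarity of minimal Laplacians and its application to inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a compact Riemannian manifold with boundary and $L_0$ its minimal Laplacian. M.~I.~Belishev proved that a {\it simple} manifold is isometric to the wave spectrum of $L_0$. Hence, a generic manifold is determined by the unitary equivalence class of $L_0$.

We show that generic determination does not require unitarity. In every dimension, a generic manifold is determined, among all manifolds, by the {\it similarity} class of $L_0$. In dimension two this holds for all simple manifolds, and any two surfaces with similar minimal Laplacians have isometric universal covers and equal areas. The operators may contain arbitrary unknown non-selfadjoint terms of lower order.

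The proof attaches to a similarity a relation between the tangent bundles. The relation is invariant under the geodesic flow and, by a uniqueness theorem for analytic functions, under shifts along the gradient of the distance to the boundary.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
Let $\Omega$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ with boundary $\Gamma\ne\emptyset$, and let $L_0=-\Delta|_{H^2_0(\Omega)}$. Theorem 1 of \cite{B10} identifies a simple manifold $\Omega$ with the wave spectrum of $L_0$ (simplicity is recalled in sec 3.1). As a result, $\Omega$ is determined by any operator $UL_0U^*$ with a unitary $U$.

This argument uses the inner product throughout. It needs the Friedrichs extension, orthogonal complements and a von Neumann algebra. Suppose now that the given operator is $SL_0S^{-1}$, where $S$ is only bounded and boundedly invertible. Equivalently, the Hilbert norm is known only up to equivalence. Is $\Omega$ still determined?

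Such data are strictly poorer. On an interval, they carry no information on a potential, because of the classical transmutation operators \cite{Mar}. In dimension three, they can lose the curvature (sec 3.3).

\subsection{Content}
The answer is positive for generic manifolds. Let $\Omega$ and $\Omega'$ have similar minimal Laplacians. We prove the following.
\begin{itemize}
\item The manifolds have equal dimensions and volumes. Their tangent bundles are connected by a {\it wave relation}, which preserves the distance to the boundary along geodesics, even if the geodesics are broken by impulses in the normal direction (Theorem 1). No assumption on the manifolds is needed here.
\item If $\Omega$ is {\it marked}, then $\Omega'$ is isometric to $\Omega$ (Theorem 2(i)). Being marked is a condition on a finite jet of the metric along $\Gamma$; the topology and the interior geometry are arbitrary. It holds for a dense $G_\delta$ set of metrics, and can be achieved by an arbitrarily small variation of the boundary. Some marked manifolds are not simple.
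\item If $n=2$, then $\Omega$ and $\Omega'$ have isometric universal covers. In particular, {\it every simple surface is determined by the similarity class of its minimal Laplacian} (Theorem 2(ii)).
\end{itemize}
All of this remains true if the two Laplacians are perturbed by arbitrary, unrelated, smooth complex terms of lower order.

For $n\ge3$, the marked manifolds do not include all the simple ones. We do not know whether similarity determines every simple manifold in these dimensions.

\subsection{Comments}
The closest earlier work is \cite{B10}, together with its developments \cite{B13,BS,BV}. The determination results there use unitary copies of $L_0$. As in those papers, our starting point is the Holmgren--John--Tataru theorem. Here it shows that a similarity is triangular with respect to the distance to $\Gamma$. Triangularity is a familiar feature of transmutations \cite{Mar} and of the boundary control method \cite{B24}.

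From this point on the method is different, since a triangular operator need not preserve complements of subspaces. We use semiclassical traces containing two observables; related quantities are used in quantum ergodicity \cite{Zel}. The principle that one-sided analyticity forces invariance of a support comes from the F.~and M.~Riesz theorem in Forelli's form \cite{For}.

\section{Similar operators}

\subsection{Minimal operator}
Put $\Omega^\circ:=\Omega\setminus\Gamma$ and $\tau:=\dist(\cdot,\Gamma)$. Let
$$A=-\Delta+b+q,$$
where $b$ is a complex vector field and $q$ a complex function, both smooth on $\Omega$. The {\it minimal operator} $L_0:=A|_{H^2_0(\Omega)}$ acts in ${\cal H}:=L_2(\Omega)$. Primes denote the corresponding objects on a second manifold $\Omega'$ of the same kind.

From now on, $L_0$ and $L_0'$ are {\it similar}: there is a bounded and boundedly invertible $S:{\cal H}\to{\cal H}'$ such that
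$$S\Dom L_0=\Dom L_0',\qquad SL_0=L_0'S .$$
Denote $C_0:=\|S\|\,\|S^{-1}\|$.

We embed $\Omega$ into a closed manifold $M$ of the same dimension and extend the metric, $b$ and $q$ smoothly. Extension by zero identifies $H^j_0(\Omega)$ with the elements of $H^j(M)$ supported in $\Omega$. By elliptic regularity on $M$, we have $\Dom L_0^k=H^{2k}_0(\Omega)$, with equivalence of norms. Thus $S$ is an isomorphism of $H_0^{2k}(\Omega)$ onto $H_0^{2k}(\Omega')$ for each $k$.

\begin{lemma}\label{Lvol}
One has $n=n'$ and $\vol\Omega=\vol\Omega'$.
\end{lemma}
\pf Let $N_k(\lambda)$ be the largest dimension of a subspace of $H_0^{2k}(\Omega)$ on which $\|L_0^ku\|\le\lambda^{2k}\|u\|$. It counts the eigenvalues not exceeding $\lambda^{4k}$ of the Dirichlet problem for $(A^k)^*A^k$, an operator with principal symbol $|\xi|^{4k}$. Weyl's law \cite{Ag} gives
$$N_k(\lambda)\sim(2\pi)^{-n}\omega_n\vol\Omega\;\lambda^n,\qquad\lambda\to\infty,$$
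where $\omega_n$ is the volume of the unit ball. Applying $S$ to such a subspace, we get $N_k(\lambda)\le N_k'(C_0^{1/(2k)}\lambda)$. This and the symmetric inequality give $n=n'$. Then $\vol\Omega\le C_0^{n/(2k)}\vol\Omega'$. Let $k\to\infty$ and use symmetry again. $\square$

\subsection{Triangularity}
We use Tataru's theorem in the following form \cite{Tat} (see also \cite{KKL,LL}). {\it If a smooth solution of $w_{tt}+Aw=0$ in $(-r,r)\times M$ vanishes in $(-r,r)\times O$, with $O$ open, then $w(0,x)=0$ whenever $\dist(x,O)<r$.}

For $r>0$ put ${\cal H}_r:=\{u\in{\cal H}\,|\,\supp u\subset\{\tau\ge r\}\}$.

\begin{lemma}\label{Ltri}
One has $S{\cal H}_r={\cal H}'_r$ and $SC_0^\infty(\Omega^\circ)=C_0^\infty(\Omega'^\circ)$. The entire operator function $S(z):=e^{iz\tau'}Se^{-iz\tau}$ satisfies
\begin{equation}\label{half}
\|S(z)\|\le\|S\|,\qquad\|S(z)^{-1}\|\le\|S^{-1}\|\qquad\text{for }\operatorname{Im}z\ge0 .
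\end{equation}
\end{lemma}
\pf For a smooth $u\in{\cal H}_r$, solve $w_{tt}+Aw=0$ on $M$ with $w(0)=u$, $w_t(0)=0$. By finite propagation speed, $w(t)\in C_0^\infty(\Omega^\circ)$ for $|t|<r$. Hence $Sw(t)$, extended by zero, is a smooth solution of the primed equation in $(-r,r)\times M'$. It vanishes on $M'\setminus\Omega'$, so Tataru's theorem gives $Su\in{\cal H}'_r$.

For every small $\varepsilon>0$, each element of ${\cal H}_r$ is a limit of smooth elements of ${\cal H}_{r-\varepsilon}$. So $S{\cal H}_r\subset{\cal H}'_r$. The same applies to $S^{-1}$, and the first two assertions follow.

Let $P_j$ be multiplication by the indicator of $\{j\varepsilon\le\tau<(j+1)\varepsilon\}$, and put $\tau_\varepsilon:=\sum j\varepsilon P_j$. Since $P_j'SP_l=0$ for $j<l$, the operator
$$e^{iz\tau'_\varepsilon}Se^{-iz\tau_\varepsilon}=\sum_{j\ge l}\zeta^{\,j-l}P'_jSP_l,\qquad\zeta=e^{iz\varepsilon},$$
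is a polynomial in $\zeta$. Its norm equals $\|S\|$ for $|\zeta|=1$, and so is at most $\|S\|$ for $|\zeta|\le1$. Letting $\varepsilon\to0$ gives the first bound in (\ref{half}). The second is the same bound for $S^{-1}$. $\square$

\section{Wave relation}

\subsection{Trace form}
We identify vectors with covectors by the metric. Let $\nu$ be the inward unit normal. For $y\in\Gamma$, let $\ell(y)$ be the largest $t$ with $\tau(\exp_yt\nu)=t$. The following facts are standard \cite{KKL}. The function $\ell$ is positive and continuous. The map $(y,t)\mapsto\exp_yt\nu$ is a diffeomorphism of $\{0<t<\ell(y)\}$ onto an open set $\Omega_0\subset\Omega$ of full measure. In these {\it normal coordinates}, $\tau=t$ and the metric is $dt^2+g_t$.

Let $\mathfrak P$ be the algebra of semiclassical pseudodifferential operators $B=B_h$ on $M$ which are compactly microlocalized, have symbols expanding in powers of $h$, and have kernels supported in an $h$-independent compact subset of $\Omega^\circ\times\Omega^\circ$. Put $p:=|\xi|^2$, and let $H_p$ be its Hamiltonian field. We need these facts of the calculus \cite{Zw}.
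\begin{enumerate}
\item Each $a\in C_0^\infty(T^*\Omega^\circ)$ is the principal symbol of some $B\in\mathfrak P$. If $a$ is supported over an open set $O$, the kernel can be taken with compact support in $O\times O$.
\item As $h\to0$, one has $(2\pi h)^n\Tr B\to\int a$ and $(2\pi h)^n\|B\|_{\rm HS}^2\to\int|a|^2$.
\item The operators $h^2AB$ and $h^2BA$ belong to $\mathfrak P$ and have principal symbol $pa$. The operator $ih[A,B]\in\mathfrak P$ has principal symbol $H_pa$.
\item If the kernel of $B$ is compactly supported in $\Omega_0\times\Omega_0$ and $s\in\mathbb R$, then $B_s:=e^{-is\tau/h}Be^{is\tau/h}\in\mathfrak P$ has principal symbol $a_s(x,\xi):=a(x,\xi+s\,d\tau)$.
\item $\chi\,\beta(-h^2\Delta_M)\,\chi\in\mathfrak P$ for $\chi\in C_0^\infty(\Omega^\circ)$ and $\beta\in C_0^\infty(\mathbb R)$.
\end{enumerate}

For $B\in\mathfrak P$ and $B'\in\mathfrak P'$ with principal symbols $a$ and $a'$, put
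$$\mu_h(B,B'):=(2\pi h)^n\Tr(S^{-1}B'SB).$$
This expression is symmetric with respect to the two manifolds. Since $n=n'$, fact 2 gives
$$\limsup_{h\to0}|\mu_h(B,B')|\le C_0\|a\|_{L_2}\|a'\|_{L_2}.$$
By separability and a diagonal argument, there is a sequence $h\to0$ along which $\mu_h(B,B')$ converges for all $B,B'$. We fix it. The limit $\mu(a,a')$ depends only on the principal symbols and is a bounded bilinear form on $L_2\times L_2$. By the kernel theorem, we regard $\mu$ as a distribution on $T^*\Omega^\circ\times T^*\Omega'^\circ$.

\subsection{Properties of the relation}
The {\it wave relation} $R\subset T\Omega^\circ\times T\Omega'^\circ$ is the closure, in this product, of the set
$$\{(\lambda v,\lambda v')\,|\,(v,v')\in\supp\mu,\ \lambda\in\mathbb R\setminus\{0\}\}.$$
It is invariant under simultaneous multiplication by any real number.

\begin{theorem}\label{Trel}
The wave relation has the following properties, where $x,x'$ denote the base points of $v,v'$.
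\begin{itemize}
\item[\rm(R1)] If $(v,v')\in R$, then $|v|=|v'|$ and $\tau(x)=\tau'(x')$.
\item[\rm(R2)] $R$ projects onto $T\Omega^\circ$ and onto $T\Omega'^\circ$.
\item[\rm(R3)] $R$ is invariant under the simultaneous geodesic flow, as long as the geodesics stay in the interiors.
\item[\rm(R4)] If $(v,v')\in R$, $x\in\Omega_0$ and $x'\in\Omega_0'$, then $(v+s\nabla\tau,\,v'+s\nabla\tau')\in R$ for all $s\in\mathbb R$.
\end{itemize}
\end{theorem}
\pf It is enough to prove these properties for $\supp\mu$, since they survive dilations, unions and closure. The proof consists of parts I--IV.

\medskip
{\bf I. Depth.} Let $\tau(x)>r>\tau'(x')$, and let the kernels of $B,B'$ be supported near $(x,x)$ and $(x',x')$. Then $B$ maps into ${\cal H}_r$ and $B'$ annihilates ${\cal H}_r'$. By Lemma \ref{Ltri}, $B'SB=0$. If $\tau(x)<\tau'(x')$, we get $BS^{-1}B'=0$ in the same way. In both cases $\mu_h(B,B')=0$. Thus $\tau=\tau'$ on $\supp\mu$.

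\medskip
{\bf II. Geodesics.} The ranges of $B,B'$ consist of test functions. Therefore $SAB=A'SB$ and $S^{-1}A'B'=AS^{-1}B'$. Using cyclicity of the trace for the second equality, we obtain
$$\mu_h(AB,B')=\mu_h(B,B'A'),\qquad\mu_h(BA,B')=\mu_h(B,A'B').$$
Multiply the first identity by $h^2$ and pass to the limit. This gives $(p-p')\mu=0$, which completes (R1). Multiply the difference of the two identities by $ih$ and pass to the limit. This gives
$$\mu(H_pa,a')+\mu(a,H_{p'}a')=0 .$$
So $\mu$ is invariant under the local flow of $H_p+H_{p'}$, and (R3) follows.

\medskip
{\bf III. Projections.} Take a nonzero real $a$ and a corresponding $B$ with range in some ${\cal H}_r$. Let $\chi\in C_0^\infty(\Omega'^\circ)$ equal $1$ on $\{\tau'\ge r\}$, and let $\beta\in C_0^\infty(\mathbb R)$ equal $1$ on $[0,\Lambda]$. We take both with values in $[0,1]$. Put $B':=\chi\beta(-h^2\Delta_{M'})\chi$. Since $\chi SB=SB$, we have
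$$(I-B')SB=\chi\,\bigl(I-\beta(-h^2\Delta_{M'})\bigr)SB .$$
The spectral theorem, the elliptic estimate for $A'$ and the equality $A'SB=SAB$ give
$$\|(I-B')SB\|_{\rm HS}\le\Lambda^{-1}\|h^2\Delta_{M'}SB\|_{\rm HS}\le C\Lambda^{-1}\bigl(\|h^2AB\|_{\rm HS}+\|B\|_{\rm HS}\bigr).$$
Furthermore,
$$|\Tr B^2-\Tr(S^{-1}B'SB^2)|\le\|S^{-1}\|\,\|(I-B')SB\|_{\rm HS}\,\|B\|_{\rm HS}.$$
In the limit, $|\int a^2-\mu(a^2,a')|\le C_a/\Lambda$. For large $\Lambda$ we get $\mu(a^2,a')\ne0$.

Hence the projection of $\supp\mu$ to $T\Omega^\circ$ is dense. By (R1) this projection is a proper map, so it is onto. By symmetry, (R2) holds.

\medskip
{\bf IV. Normal shifts.} Let $a,a'$ be supported over $\Omega_0,\Omega_0'$, and choose $B,B'$ as in fact 4. The entire functions
$$F_h(z):=(2\pi h)^n\Tr\bigl(S(z/h)^{-1}B'\,S(z/h)\,B\bigr)$$
are bounded in $\operatorname{Im}z\ge0$ uniformly in $h$, by (\ref{half}) and fact 2. For real $s$,
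$$F_h(s)=\mu_h(B_s,B'_s)\ \longrightarrow\ F(s):=\mu(a_s,a'_s).$$
The convergence is bounded, and the Hardy space $H^\infty$ is weak-$*$ closed in $L_\infty(\mathbb R)$. So the continuous function $F$ is the boundary value of a bounded analytic function in the upper half-plane. If $F$ vanishes on an interval, it vanishes identically.

Now let $(v,v')\notin\supp\mu$ lie over $\Omega_0\times\Omega_0'$. For all $a,a'$ supported in small neighborhoods of $v,v'$, we have $F(s)=0$ for small $|s|$, and hence for all $s$. Therefore the whole line $(v+s\nabla\tau,v'+s\nabla\tau')$ lies outside $\supp\mu$. This is equivalent to (R4). $\square$

\subsection{Boundary relation}
In normal coordinates, write a covector $\eta+\sigma\,dt$ as $(y,t,\eta,\sigma)$, where $\eta\in T_y^*\Gamma$. Then $p=\sigma^2+|\eta|_t^2$. We write $(y,\eta)\sim(y',\eta')$ if
$$\bigl((y,t,\eta,\sigma),(y',t,\eta',\sigma)\bigr)\in R\quad\text{for all }\sigma\in\mathbb R,\ \ 0<t<\min\{\ell(y),\ell'(y')\}.$$

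\begin{lemma}\label{Lbd}
{\rm(a)} If $\bigl((y,t,\eta,\sigma),(y',t',\eta',\sigma')\bigr)\in R$ lies over $\Omega_0\times\Omega'_0$, then $t=t'$, $\sigma=\sigma'$ and $(y,\eta)\sim(y',\eta')$.

{\rm(b)} If $(y,\eta)\sim(y',\eta')$, then $\ell(y)=\ell'(y')$ and $|\eta|_t=|\eta'|_t$ for $0\le t<\ell(y)$.

{\rm(c)} The relation $\sim$ is closed and projects onto $T^*\Gamma$ and $T^*\Gamma'$. It is invariant under real dilations and under the simultaneous geodesic flow of $\Gamma$ and $\Gamma'$.
\end{lemma}
\pf The smooth vector fields whose local flows preserve a given closed set form a module over the smooth functions. For sums this follows from the Lie--Trotter formula, and for multiples from reparametrization of trajectories. We apply this to the part of $R$ over $\Omega_0\times\Omega_0'$.

By Theorem \ref{Trel}, the module contains $X:=H_p+H_{p'}$ and $Z:=\partial_\sigma+\partial_{\sigma'}$. It is also invariant under the shift of $\sigma,\sigma'$ by $1$. This shift replaces $p$ by $p+2\sigma+1$, and so replaces $X$ by $X+2Y$, where $Y:=\partial_t+\partial_{t'}$. Thus the module contains $Y$.

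(a) Along related geodesics $t=t'$, and differentiation gives $\sigma=\sigma'$. Now apply the flows of $Y$ and $Z$.

(b) The equality of norms follows from (R1). Multiplication by $0$ followed by (R4) relates the unit normal geodesics from $y$ and $y'$. So $\tau=\tau'$ along them up to their exit, and $\ell(y)=\ell'(y')$.

(c) By (a), the relation $\sim$ is the slice of $R$ at $\sigma=0$ and at any fixed $t>0$ smaller than $\min\ell$ and $\min\ell'$. This gives all assertions but the last. The field $X-2\sigma Y+(\partial_t|\eta|^2_t)Z$ preserves $R$. By (a) and (b), at the points of $R$ it keeps $t,t',\sigma,\sigma'$ fixed and generates the geodesic flows of $(\Gamma,g_t)$ and $(\Gamma',g'_t)$. So these flows preserve $\sim$ for each small $t>0$. Let $t\to0$. $\square$

\medskip
Call a pair $(v,v')\in R$ {\it regular} if it lies over $\Omega_0\times\Omega_0'$ and $v'$ is not a multiple of $\nabla\tau'$. Call a smooth map $\psi$ from an open subset of $\Omega'^\circ$ to $\Omega^\circ$ {\it admissible} if $(d\psi\,v',v')\in R$ for all $v'$. By (R1), such a map is a local isometry with $\tau\circ\psi=\tau'$. The next lemma will carry admissible maps across the cut locus.

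\begin{lemma}\label{Lrad}
Let $\psi$ be admissible near $x_0'$. Let $\delta>0$ be smaller than $\tau'(x'_0)$ and than the injectivity radii of $M$ and $M'$. For almost every $x'$ sufficiently close to $x_0'$, the map
$$\Phi:=\exp_{\psi(x')}\circ\, d\psi_{x'}\circ\exp_{x'}^{-1}$$
on the ball $D$ with center $x'$ and radius $\delta$ has the following properties. It agrees with $\psi$ near $x_0'$, and $\tau\circ\Phi=\tau'$. For almost every $z\in D$, the pair $(d\Phi\,e_z,e_z)$ is regular, where $e_z$ is the radial unit vector at $z$.
\end{lemma}
\pf The map $\Phi$ is a diffeomorphism between balls lying in the interiors. It agrees with $\psi$ near $x_0'$, because local isometries commute with exponential maps. By (R3), $(d\Phi\,e_z,e_z)\in R$ for $z\ne x'$. Hence $\tau\circ\Phi=\tau'$. For almost every $z$ we have $z\in\Omega_0'$ and $\Phi(z)\in\Omega_0$.

For a fixed $z\in\Omega'_0$, the centers $x'$ with $e_z=\pm\nabla\tau'(z)$ lie on one geodesic segment, which has measure zero. By Fubini's theorem, for almost every $x'$ this equality holds only on a null set of points $z$. $\square$

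\section{Applications}

\subsection{Simple and marked manifolds}
Recall the definition from \cite{B10}. Starting with the neighborhoods $\{\tau<t\}$, one repeatedly forms Boolean combinations, passes to their interiors, and takes metric neighborhoods. This produces a system of sets $\alpha_\Gamma$. The manifold is {\it simple} if each point belongs to a decreasing sequence of sets from $\alpha_\Gamma$ which have positive volumes and diameters tending to zero.

Our class is defined through the boundary alone. The function $\tau$ is smooth up to $\Gamma$. For $w\in T_y\Gamma$ and $k\ge2$, put
$$\kappa_k(w):=\nabla^k\tau(w,\dots,w).$$
If $\tau$ is continued to $M$ as a signed distance, this is the $k$-th derivative of $\tau(\exp_ysw)$ at $s=0$. On each $T_y\Gamma$, the function $\kappa_k$ is a homogeneous polynomial of degree $k$. Up to sign, $\kappa_2$ is the second fundamental form.

Put $m:=4n+3$, and let $k$ range over $2,\dots,m-2$. We say that $\Omega$ is {\it marked} if both of the following hold.
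\begin{itemize}
\item[(M1)] Nonzero vectors $w_1,w_2\in T\Gamma$ with $\kappa_k(w_1)=\kappa_k(w_2)$ for all $k$ have the same base point.
\item[(M2)] There do not exist nonzero $w_1,\dots,w_m\in T\Gamma$ with distinct base points, distinct reals $\theta_1,\dots,\theta_m$, and polynomials $Q_k$ of degree at most $k$, such that $\kappa_k(w_j)=Q_k(\theta_j)$ for all $j,k$.
\end{itemize}

For a small $\varphi\in C^\infty(\Gamma)$, let $\Omega_\varphi\subset M$ be obtained by moving the boundary to the hypersurface $\Gamma_\varphi:=\{t=\varphi(y)\}$.

\begin{proposition}\label{Pgen}
For any $\Omega\subset M$, there are arbitrarily $C^\infty$-small $\varphi$ such that $\Omega_\varphi$ is marked. The marked metrics form a dense $G_\delta$ set in the space of smooth metrics on $\Omega$.
\end{proposition}
\pf Choose a finite-dimensional space ${\cal F}\subset C^\infty(\Gamma)$ in which the jets of order $m-2$ can be prescribed at any $m$ distinct points. For instance, embed $\Gamma$ in a Euclidean space and take the polynomials of a sufficiently high degree. For $w\in T_y\Gamma$, let $\kappa_k^\varphi(w)$ be the form $\kappa_k$ of $\Omega_\varphi$ evaluated at the lift $w^\varphi:=w+d\varphi(w)\partial_t\in T\Gamma_\varphi$.

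Vary $\varphi$ in a direction $f\in{\cal F}$. The first variation of the signed distance at a point $x$ near $\Gamma_\varphi$ is $-(cf)(y(x))$. Here $y(x)$ is the $\Gamma$-coordinate of the point of $\Gamma_\varphi$ nearest to $x$, and $c=\langle\partial_t,\nu_\varphi\rangle>0$.

Suppose that $f$ and its derivatives of order less than $k$ vanish at $y$, where $k\ge2$. Then $w^\varphi$ does not vary. Along its geodesic, $y(x(s))=y+sw+O(s^2)$. So the variation of $\kappa^\varphi_l(w)$ is zero for $l<k$ and equals $-c(y)\,d^kf(w,\dots,w)$ for $l=k$. This triangular structure shows that
$${\cal F}\ni\varphi\mapsto\bigl(\kappa_k^\varphi(w_j)\bigr)_{j,k}$$
is a submersion, for any collection of at most $m$ nonzero vectors $w_j$ with distinct base points.

A violation of (M1) is a system of $m-3=4n$ equations on $\varphi$ and $4n-4$ further parameters. A violation of (M2) is a system of
$$\sum_{k=2}^{m-2}(m-k-1)=8n^2+2n$$
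equations, which express the vanishing of divided differences. They are imposed on $\varphi$ and $m(2n-1)=8n^2+2n-3$ further parameters. In both cases the equations are independent by the submersion property. So the solutions form a manifold of dimension less than $\dim{\cal F}$, whose projection to ${\cal F}$ has measure zero. Thus $\Omega_\varphi$ is marked for almost all small $\varphi\in{\cal F}$.

Pulling back by diffeomorphisms $\Omega\to\Omega_\varphi$ close to the inclusion, we see that marked metrics are dense. Finally, the parameters above range over $\sigma$-compact spaces, and the equations are continuous in the metric and the parameters. Hence the unmarked metrics form an $F_\sigma$ set. $\square$

\subsection{Determination of the manifold}
\begin{theorem}\label{Tmain}
Let the minimal operators of $-\Delta+b+q$ on $\Omega$ and of $-\Delta'+b'+q'$ on $\Omega'$ be similar.

{\rm(i)} If $\Omega$ is marked, then $\Omega'$ is isometric to $\Omega$.

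{\rm(ii)} If $\dim\Omega=2$, then $\Omega$ and $\Omega'$ have isometric universal covers and equal areas. If, in addition, $\Omega$ is simple or simply connected, then $\Omega'$ is isometric to $\Omega$. If both are plane domains, they are congruent.
\end{theorem}
\pf Parts I and II prove (i); parts III and IV prove (ii).

\medskip
{\bf I. A map of boundaries.} Let $\Omega$ be marked. We regard $\sim$ as a relation between $T\Gamma$ and $T\Gamma'$. Along related geodesics $\tau=\tau'$. Differentiating $k$ times, we get $\nabla^k\tau(v,\dots,v)=\nabla^k\tau'(v',\dots,v')$ for related vectors near the boundaries. Take $\sigma=0$ and let $t\to0$. This gives
\begin{equation}\label{kappa}
w\sim w'\quad\Longrightarrow\quad|w|=|w'|,\quad\kappa_k(w)=\kappa'_k(w').
\end{equation}
By (M1), all $w$ related to a given $w'\ne0$ have one base point, which we call $\pi(w')$. The function $\pi$ is continuous, because $\sim$ is closed and preserves norms, and $\Gamma$ is compact. It is also invariant under nonzero real dilations.

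Consider a line $\theta\mapsto w'_0+\theta w'_1$ in $T_{y'}\Gamma'$ which misses the origin. Each $\kappa'_k(w'_0+\theta w'_1)$ is a polynomial in $\theta$ of degree at most $k$. By (\ref{kappa}) and (M2), $\pi$ takes fewer than $m$ values on this line. Being continuous, it is constant there. So $\pi(w')$ depends only on the base point of $w'$, and we obtain a continuous map $\pi:\Gamma'\to\Gamma$.

By Lemma \ref{Lbd}(b), the formula $\Pi(y',t):=(\pi(y'),t)$ defines a continuous map $\Pi:\Omega'_0\to\Omega_0$. By Lemma \ref{Lbd}(a),
\begin{equation}\label{label}
x=\Pi(x')\quad\text{for every regular pair with base points }x,x'.
\end{equation}

\medskip
{\bf II. Extension to the interior.} Fix $\varepsilon>0$ smaller than $\min\ell$ and $\min\ell'$. Let $\gamma'$ be a short geodesic in the collar $\{0<\tau'<\varepsilon\}$ which is not part of a normal. By (R1)--(R3), it is related to a geodesic $\gamma$ of the same speed in the collar of $\Omega$. By (\ref{label}), $\gamma=\Pi\circ\gamma'$.

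Short geodesics are minimizing, and the pairs of endpoints of such $\gamma'$ are dense among the pairs of nearby points. Hence $\Pi$ locally preserves distances in the collar. Since $n=n'$, it is a smooth local isometry there, by the Myers--Steenrod theorem. The equality $\gamma=\Pi\circ\gamma'$ and the closedness of $R$ show that it is admissible in the collar.

It follows that $\pi$ is a local diffeomorphism and, by Lemma \ref{Lbd}(a), that $(\pi(y'),\eta)\sim(y',\pi^*\eta)$ for all $\eta$. By Lemma \ref{Lbd}(b) and the definition of $\sim$, the map $\Pi$ is an admissible local isometry on the whole of $\Omega_0'$.

Since $\Omega_0'$ is dense, every interior point of $\Omega'$ lies in a ball $D$ given by Lemma \ref{Lrad} for $\psi=\Pi$. By (\ref{label}), $\Phi=\Pi$ almost everywhere in $D$, and so everywhere in $D\cap\Omega_0'$. Thus $\Pi$ extends smoothly to $\Omega'^\circ$, and the extension is a local isometry by continuity. The formula $(y',t)\mapsto(\pi(y'),t)$ extends it to the boundary.

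We have obtained a local diffeomorphism $\Omega'\to\Omega$ of compact connected manifolds with boundary which preserves the metric. It is a Riemannian covering. By Lemma \ref{Lvol} it has one sheet, which proves (i).

\medskip
{\bf III. Universal covers of surfaces.} Now let $n=2$, with no assumption on $\Omega$. We first show that every regular pair has the form $(d\chi\,v',v')$ for some admissible map $\chi$.

A regular pair gives $(y,\eta)\sim(y',\eta')$ with $\eta,\eta'\ne0$. Parametrize the boundary curves by arc length as $y(s)$ and $y'(s)$, starting in the directions $\eta$ and $\eta'$. By Lemma \ref{Lbd}(c),
$$(y(s),\lambda\,ds)\sim(y'(s),\lambda\,ds)\qquad\text{for all }s,\lambda\in\mathbb R .$$
By Lemma \ref{Lbd}(b), the map $\chi(y'(s),t):=(y(s),t)$, for small $s$, is a local isometry. It is admissible and is the required map. In particular, admissible maps exist.

Next we show that the map $\Phi$ of Lemma \ref{Lrad} is admissible. For almost every $z\in D$, there is an admissible $\chi$ with $\chi(z)=\Phi(z)$ and $d\chi\,e_z=d\Phi\,e_z$. Let $e\ne0$ be orthogonal to $e_z$. Both $d\chi\,e$ and $d\Phi\,e$ are orthogonal to $d\Phi\,e_z$, the latter by the Gauss lemma. Hence $d\Phi\,e=\lambda\,d\chi\,e$ for some $\lambda$.

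Apply $d\tau$ and use $\tau\circ\Phi=\tau'=\tau\circ\chi$. We get $d\tau'(e)=\lambda\,d\tau'(e)$. The pair is regular, so $d\tau'(e)\ne0$ and $\lambda=1$. Thus $d\Phi_z=d\chi_z$, and the graph of $d\Phi_z$ lies in $R$. Since $R$ is closed, this holds at every $z\in D$.

So every admissible germ extends to a ball whose radius is bounded below locally uniformly in $\Omega'^\circ$. The extension is unique, since it is a local isometry. By symmetry, the same holds for the inverse germs. Therefore a connected component of the space of admissible germs covers both $\Omega'^\circ$ and $\Omega^\circ$, by the source and target maps, and the two induced metrics coincide. Hence the interiors have isometric universal covers. Their metric completions are the universal covers of $\Omega$ and $\Omega'$. The areas are equal by Lemma \ref{Lvol}.

\medskip
{\bf IV. Simple surfaces.} Let $\rho:\widetilde\Omega\to\Omega$ and $\rho':\widetilde\Omega\to\Omega'$ be the coverings just obtained. Taking preimages under $\rho$ commutes with Boolean operations, interiors and metric neighborhoods. So, for $E\in\alpha_\Gamma$, the set $\rho^{-1}(E)$ is invariant under every isometry $G$ of $\widetilde\Omega$.

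If $\Omega$ is simple, each point $\rho(z)$ lies in sets $E\in\alpha_\Gamma$ of arbitrarily small diameter. These sets also contain $\rho(Gz)$, so $\rho\circ G=\rho$. Applied to the deck transformations of $\rho'$, this shows that $\rho$ induces a Riemannian covering $\Omega'\to\Omega$. If $\Omega$ is simply connected, $\rho'$ itself is a covering $\Omega\to\Omega'$. In either case the covering has one sheet, since the areas are equal.

For plane domains, $\rho$ and $\rho'$ are two local isometries of a connected surface into $\mathbb R^2$. They differ by a motion of the plane, which carries $\Omega$ onto $\Omega'$. $\square$

\subsection{Comments and remarks}
{\bf Marked manifolds which are not simple.} Let $N$ be a closed connected manifold. Choose a marked metric on $N\times[0,1]$ and write its two collars in normal coordinates. Interpolating between them, we get a metric $dt^2+g_t$ on $N\times[0,1]$ with the same collars. It is therefore marked as well.

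For this metric, every set of $\alpha_\Gamma$ is a union of slices $N\times\{t\}$, so the manifold is not simple. Thus Theorem \ref{Tmain}(i) covers cases outside Theorem 1 of \cite{B10} even when $S$ is unitary. That a manifold without symmetries can fail to be simple was noted in \cite{BV}.

\medskip\noindent
{\bf Similarity is weaker than unitary equivalence.} Let $N$ be the unit round $2$-sphere. Let $N'$ be a Zoll $2$-sphere of nonconstant curvature whose geodesics have length $2\pi$. The eigenvalues of their Laplacians satisfy $\sup_k|\lambda_k-\lambda_k'|<\infty$ \cite{Wei,UZ}.

The minimal Laplacian of $N\times[-1,1]$ is $\bigoplus_k(l_0+\lambda_k)$, where $l_0=-d^2/dt^2$ on $H_0^2(-1,1)$. The adjoints of the transmutation operators \cite{Mar} give similarities between $l_0$ and $l_0+c$. They are bounded, together with their inverses, uniformly for bounded $c$. Taking the direct sum, we see that $N\times[-1,1]$ and $N'\times[-1,1]$ have similar minimal Laplacians.

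These operators are not unitarily equivalent. Otherwise their Friedrichs extensions would be isospectral, and hence so would $N$ and $N'$. The heat invariants would then force $N'$ to have constant curvature. The example also shows that the assertion on universal covers in Theorem \ref{Tmain}(ii) fails in dimension three.

\medskip\noindent
{\bf An open question.} Is every simple manifold of dimension $n\ge3$ determined by the similarity class of $L_0$? A simple manifold may contain a product piece $N_0\times[-1,1]$ on which $\tau=1-|t|$. There the shifts in (R4) do not affect the motion along $N_0$, so our argument compares only the geodesic flows of such pieces. This is enough when $\dim N_0=1$. In higher dimensions an additional idea seems necessary.

\end{document}
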